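\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bF}{\mathbf F}\newcommand{\bE}{\mathbf E}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CK}{\mathcal K}\newcommand{\CO}{\mathcal O}\newcommand{\CL}{\mathcal L}
\newcommand{\CA}{\mathcal A}\newcommand{\CE}{\mathcal E}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\wG}{\widehat G}\newcommand{\tBun}{\widetilde{\operatorname{Bun}}}
\newcommand{\vp}{\varphi}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
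\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\title[Langlands parameters over a two-dimensional local field]
{Local Langlands parameters and $\Gamma$-functions for the group $\GL(N)$
over a two-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF$ be a $p$-adic field and $\CK=\bF(\!(t)\!)$. To an elliptic representation $\pi$ of the
normalizer of a parahoric subgroup of $\GL(N,\CK)$ we attach the germ $\beta_\pi$ of a function on
effective divisors of the punctured disc. We prove that $\beta_\pi$ gives the Hecke eigenvalues, near
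the marked point, of every automorphic eigenform of type $\pi$ on every curve over $\bF$; that
$\beta_\pi$ determines $\pi$; and that the $\Gamma$-function of $\pi$ is obtained from $\beta_\pi$ by an
analogue of Laumon's formula for $\varepsilon$-factors. For $N=2$ this applies to the special
representations of Braverman--Kazhdan and the $\Gamma$-functions of Finkelberg--Kazhdan.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\Gamma$-functions and Langlands parameters}
A cuspidal representation $\pi$ of $\GL(N,\mathbb F_q(\!(t)\!))$ has a Langlands parameter, which is a
local system on the punctured disc. Three properties tie the two together. If $\pi$ is the component at a
point $o$ of a cuspidal automorphic representation, then its parameter is the restriction near $o$ of
the local system whose Frobenius traces are the Hecke eigenvalues. The parameter determines $\pi$.
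Finally, the $\Gamma$-function of $\pi$ is the $\varepsilon$-factor of the parameter, which
Laumon~\cite{La} expressed through the local Fourier transform.

Now let $\bF$ be a finite extension of $\mathbb Q_p$, and let
$\CK=\bF(\!(t)\!)\supset\CO=\bF[\![t]\!]$. For odd $p$, Braverman and Kazhdan~\cite{BK1} obtained
analogues of cuspidal representations of $\PGL(2,\CK)$ from special representations of bounded
subgroups, and Finkelberg and Kazhdan~\cite{FK} defined and calculated their $\Gamma$-functions.
The analogy calls for a parameter with the three properties above. In this paper we construct one,
for all $N\ge2$ and all $p$.

For a curve over $\bF$, the spectral datum of an automorphic form is its Hecke eigenvalue, a function
of an effective divisor~\cite{EFK1,BK2}. Such a curve has points arbitrarily close to a given point
$o$. So the restriction of the spectral datum to the punctured disc has a direct meaning: it is the
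germ of this function as the divisor tends to $o$. We write a divisor near $o$ as a monic polynomial
$f(t)$ close to $t^d$.

We work with the \emph{elliptic} representations $\pi$ of \S\ref{construction}. They are built from an
extension $\CL/\CK$, a polar part generating $\CL$, and a cuspidal representation of a general linear
group over the residue field of $\CL$. Their depth is arbitrary. For $N=2$ they include all special
representations of~\cite{BK1} of the bounded subgroups of $\PGL(2,\CK)$. The parameter $\beta_\pi$ is
defined by
\[
 \int_{\det b=t^{-d}f}\pi(b)v\,\frac{db}{df}=\beta_\pi(f)\,v,\qquad f\to t^d .
\]
For a representation of $\CK^\times\GL(N,\CO)$ and $d=mN$, the integral is over matrix polynomials
$b=1+b_1t^{-1}+\ldots+b_mt^{-m}$ near $1$. That the left side is a multiple of $v$ is the content of
Theorem~\ref{germ}. The main results are the following.

\begin{enumerate}
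\item \emph{Local-global compatibility} (Theorem~\ref{global}). On any curve over $\bF$, the Hecke
eigenvalue of any eigenform of type $\pi$ at $o$ has germ $\beta_\pi$.
\item \emph{The parameter determines the representation} (Theorem~\ref{injective}). This follows from
an explicit formula for $\beta_\pi$ in the first degree in which it is nonzero
(Theorem~\ref{explicit}).
\item \emph{$\Gamma=\varepsilon$} (Theorem~\ref{laumon}). The $\Gamma$-function of $\pi$ is an explicit
Fourier integral of $\beta_\pi$. For $N=2$ it is the $\Gamma$-function of~\cite{FK}
(Proposition~\ref{compare}).
\end{enumerate}

The parameter is the analogue of a Frobenius trace function; we do not construct a representation of
a Galois group. We calculate it in closed form only in the first nonzero degree, although (1) and (3)
involve higher degrees. For $N>2$ we do not claim that every special representation is elliptic.
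We do not treat fields $\bF$ of positive characteristic.

After a reminder on integrals over $\bF$, we construct the elliptic representations. We then define
$\beta_\pi$ and prove (1), calculate $\beta_\pi$ and prove (2), and turn to $\Gamma$-functions.

\subsection{Earlier work}
The definition of $\beta_\pi$ is modelled on Gaitsgory's construction of central elements by nearby
cycles~\cite{Ga}, with germs of integrals in place of nearby cycles. The behaviour of Hecke operators
near parabolic points is studied in~\cite{EFK2} for $\PGL(2)$ on $\mathbb P^1$, and wild ramification
for $\PGL(2)$ on $\mathbb P^1_{\mathbb C}$ in~\cite{KW}. Hecke eigenvalues attached to cuspidal
representations of the reductive group itself, which is our depth zero case, are studied
in~\cite{BK3} over a finite field and in~\cite{BK4} over $\bF$.

The construction of elliptic representations and Lemma~\ref{intertwining} transpose to $\CK$ the
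methods of Howe~\cite{Ho}, Yu~\cite{Yu} and Fintzen~\cite{Fi}. The form $q_y$ of
Theorem~\ref{explicit} is a graded version of one used by Waldspurger~\cite{Wa}. For general $N$ we
define the $\Gamma$-function by the method of Godement--Jacquet~\cite{GJ} and
Bushnell--Fr\"ohlich~\cite{BF}. Its comparison with the Kirillov model is analogous
to~\cite[\S13]{JL}.

\section{Reminder about integrals over $\bF$}

\subsection{Oscillatory integrals}\label{osc}
Fix a nontrivial character $\psi$ of $\bF$ and the self-dual Haar measure. For a nondegenerate
quadratic form $q$, the integral of $\psi(q)$ over a large ball is $\gamma(q)|\det q|^{-1/2}$. Here
$\gamma(q)$ is the Weil index, and $\det q$ is the determinant of the polar form.

Let $S$ be analytic and $a$ locally constant on a compact open subset of an $\bF$-vector space. If $S$
has no critical point, then $\int a\,\psi(zS)=0$ for large $z\in\bF$. Suppose that $0$ is the only
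critical point, $S(0)=0$, and the quadratic part $q$ of $S$ is nondegenerate. Then
$\int a\,\psi(zS)=a(0)\gamma(zq)|\det zq|^{-1/2}$ for large $z$. Both statements are uniform in compact
families; see e.g.~\cite{He}.

We note a consequence. Let $P_i$ be finitely many distinct polynomials without constant term, and let
$c_i$ be functions on $\bF^\times$ invariant under a compact open subgroup. If
$\sum c_i(z)\psi(P_i(z))=0$ for large $z$, then every $c_i(z)$ vanishes for large $z$. Indeed, multiply
by $\psi(-P_i(z))$ and average over the subgroup.

\subsection{Representations}\label{facts}
We use the following known results.

(a) Let $\kappa$ be the Heisenberg representation attached to a symplectic space $W$ and $\psi$. The
projective Weil representation restricts to a true unitary representation on each subgroup of
$\operatorname{Sp}(W)$ which is a product of unitary and general linear groups, embedded in the standard
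way~\cite{Ku}. If $\kappa(g)$ is a Weil operator and $g-1$ is invertible, then
$\int_W\kappa(w)\kappa(g)\kappa(-w)\,dw$ converges weakly to a scalar $\Theta_\kappa(g)$. For the
self-dual measure, $|\Theta_\kappa(g)|=|\det(g-1)|^{-1/2}$; see~\cite{Th}.

(b) Let $\rho$ be an irreducible unitary cuspidal representation of $\GL(l,\bE)$, where $\bE/\bF$ is
finite. The integral of $\rho$ over the conjugacy class of a regular semisimple element $y$ converges
weakly to a scalar. This scalar is zero unless $y$ is elliptic. In that case it is the character value
$\Theta_\rho(y)$ divided by the formal degree, times a positive factor independent of $\rho$. The
characters of cuspidal representations with a given central character are orthonormal on the elliptic
set. See~\cite{HC}.

(c) Let an algebraic group act on a variety over $\bF$, and take an equivariant $\ell$-sheaf on the
$\bF$-points. If no orbit carries an invariant functional on its compactly supported sections, then
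neither does the whole space~\cite[\S6]{BZ}.

\section{Elliptic representations}

\subsection{Setup}\label{setup}
Let $N=ne\ge2$. Take $n$-dimensional $\bF$-spaces $V_j$, $j\in\BZ$, with isomorphisms
$t\colon V_j\to V_{j+e}$. The Laurent series $\sum v_j$ form an $N$-dimensional $\CK$-space $V$. Put
$\fg=\End_\CK V$ and $G=\fg^\times$, and let $\fg_j$ consist of the maps of degree $j$. We write
$\fg_{\ge j}$ for the series starting in degree $j$, and similarly for graded subspaces. Let
$\la X,Y\ra$ be the constant term of $\tr XY$. This form pairs $\fg_j$ with $\fg_{-j}$.

Choose bases of the $V_j$ compatible with $t$. Let $\varpi\in\fg_1$ take each basis to the next, so
that $\varpi^e=t$. The matrix units define a Haar measure on $\fg_j$ which does not depend on the bases.
Put
\[
 G(0)=\fg_{\ge0}^\times,\qquad G(j)=1+\fg_{\ge j}\quad(j\ge1),\qquad \wG=\varpi^\BZ G(0).
\]
For $e=1$ the group $\wG$ is $\CK^\times\GL(N,\CO)$. For $e=N$ it is the normalizer of an Iwahori
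subgroup. Representations of $\wG$ and of its subgroups are smooth representations of quotients by some
$G(j)$.

\subsection{Construction}\label{construction}
An \emph{elliptic datum} consists of the following.
\begin{itemize}
\item A field $\CL=\bE(\!(s)\!)$, where $\bE/\bF$ is finite and $s^e=ct$, $c\in\bE^\times$. We take
$V=\CL^l$ and $V_j=s^j\bE^l$, so that $n=l[\bE:\bF]$.
\item An element $\vp=\vp_1+\ldots+\vp_r$, with $\vp_k\in\bE s^{-k}$, such that
$\CL=\CK(\vp_1,\ldots,\vp_r)$. Here $\vp_r\ne0$, or else $r=0$ and $\vp=0$.
\item An irreducible unitary representation $\rho$ of $M=s^\BZ\times\GL(l,\bE)$ which is cuspidal on
$\GL(l,\bE)$.
\end{itemize}
Let $\fh^k$ be the centralizer of $\vp_{k+1},\ldots,\vp_r$, and put $H^k=\wG\cap\fh^k$. Thus
$\fh^r=\fg$ and $\fh:=\fh^0=\End_\CL V$. We have an orthogonal decomposition
$\fh^k=\fh^{k-1}\oplus\fm^k$ of graded $\fh^{k-1}$-bimodules, and $\ad\vp_k$ is invertible on $\fm^k$.
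Put
\[
 \fj=\fh_{\ge1}\oplus\bigoplus_k\fm^k_{\ge k/2},\qquad
 \fj_+=\fh_{\ge1}\oplus\bigoplus_k\fm^k_{>k/2},\qquad
 W=\fj/\fj_+=\bigoplus_{k\text{ even}}\fm^k_{k/2}.
\]
Comparing degrees gives $\fj\cdot\fj\subset\fj_+$ and $\la\vp,[\fj,\fj_+]\ra=0$, and the form
$\la\vp,[X,Y]\ra$ is symplectic on $W$. So $\chi(e^X)=\psi(\la\vp,X\ra)$ is a character of
$J_+=\exp\fj_+$. The group $J_1=\exp\fj$ has a Heisenberg representation $\kappa$ on which $J_+$ acts by
$\chi$.

The representation $\kappa$ extends to $J=M\ltimes J_1$. Indeed, the action of $s^\BZ\bE^\times$ on $W$
generates a product of fields with involution, which commutes with $M$. On a factor with trivial
involution, $s^\BZ\bE^\times$ would act by signs, so $\bE^\times$ and $s^2$ would act trivially. This is
impossible, since $\ad\vp_k$ is invertible on $\fm^k$ and $k$ is even. So \S\ref{facts}(a) applies.
We fix a unitary extension $\kappa$; another choice only twists $\rho$ by a character. Put
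\[
 \lambda=\rho\otimes\kappa,\qquad \pi=\ind_J^{\wG}\lambda,\qquad J^0=J\cap G(0).
\]
The induction is compact, and $v(jh)=\lambda(j)v(h)$ for $v\in\pi$. We call $\pi$ \emph{elliptic of
depth $r$}. It is trivial on $G(r+1)$.

Conjugation by $M$ preserves Haar measure on $\fh_j$ and on $\fm^k_j$, because it preserves the trace
form in degree $0$ and commutes with multiplication by $s$. Hence $J/G(r+1)$ is unimodular, as is
$\wG/G(r+1)$, and $\pi$ has an invariant inner product $(\ ,\ )$. The class of elliptic representations
is stable under twisting by $\omega\circ\det$, for unitary characters $\omega$ of $\CK^\times$ of finite
depth.

\subsection{Intertwining}

\begin{lem}\label{intertwining}
\textup{(1)} Every element of $\vp+\fj_+^\perp$ is $J_1$-conjugate to an element of $\vp+\fh_{\ge0}$.

\textup{(2)} Let $g\in G$. Suppose that a nonzero sesquilinear form on $\lambda$ is invariant under
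$\lambda(h)\times\lambda(g^{-1}hg)$ for all $h$ in pro-unipotent subgroups of $J^0\cap gJ^0g^{-1}$.
Then $g\in J$.
\end{lem}

\begin{proof}
(1) We have $\fj_+^\perp=\fh_{\ge0}\oplus\bigoplus\fm^k_{\ge-k/2}$, and $J_1$ preserves
$\vp+\fj_+^\perp$. Suppose that our element lies in $\fh^k$ and that its $\fm^k$-component starts in
degree $i\ge-k/2$. Choose $X\in\fm^k_{i+k}\subset\fj$ so that $[X,\vp_k]$ cancels the term of degree $i$.
All other changes made by $\Ad e^X$ have degree $>i$. Iterating, we move the element into $\fh^{k-1}$,
and we descend on $k$.

(2) The character $\chi$ agrees with its $g$-conjugate on $J_+\cap gJ_+g^{-1}$. Hence $\vp+\fj_+^\perp$
meets its $g$-conjugate. By (1), after multiplying $g$ on both sides by $J_1$, we have
$g(\vp+Y)g^{-1}=\vp+Y'$ with $Y,Y'\in\fh_{\ge0}$.

Decompose $V\otimes\overline\CK$ according to the embeddings $\sigma\colon\CL\to\overline\CK$. On the
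$\sigma$-summand, the eigenvalues of $\vp+Y$ and $\vp+Y'$ have polar part $\sigma(\vp)$. These polar
parts are distinct, since the $\vp_k$ generate $\CL$. So $g$ preserves the summands, that is,
$g\in\GL(l,\CL)$. By the Cartan decomposition we may assume that
$g=\operatorname{diag}(s^{a_1},\ldots,s^{a_l})$.

Suppose that the $a_i$ are not all equal. Let $U\subset G$ be the unipotent radical of the parabolic
subgroup defined by the cocharacter $a$, taken so that $X\mapsto g^{-1}Xg$ raises degrees on its Lie
algebra. Then $g^{-1}(J\cap U)g\subset J_+\cap U$, where $\chi$ is trivial. So the form factors through
the coinvariants $\lambda_{J\cap U}$.

The image of $J_1\cap U$ in $W$ is the isotropic subspace $W_+$ on which $a$ has weights of one sign.
Thus $\kappa_{J_1\cap U}$ is the Heisenberg representation of $W_+^\perp/W_+$. The group $M\cap U$ acts
trivially on this quotient, so it acts on $\kappa_{J_1\cap U}$ by a character. This character is
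invariant under $a$, hence trivial. Therefore
$\lambda_{J\cap U}=\rho_{M\cap U}\otimes\kappa_{J_1\cap U}=0$, a contradiction.
\end{proof}

Let $Y$ be a $G(0)$-stable projective subvariety of the affine flag variety $G/G(0)$, with an
equivariant line bundle $\Omega$. The representation $\pi$ defines a bundle on $Y(\bF)$. Let $\CS(Y)$
be the space of locally constant sections of its tensor product with $|\Omega|$.

\begin{lem}\label{forms}
\textup{(1)} Every $G(0)$-invariant sesquilinear form on $\CS(Y)\times\pi$ factors through restriction
to $Y\cap\wG/G(0)$. Each point of this set carries at most one such form, up to a scalar.

\textup{(2)} The representation $\pi$ is admissible, and its restriction to $G(0)$ is irreducible.
\end{lem}

\begin{proof}
(1) The space $\CS(Y)\otimes\bar\pi$ consists of the compactly supported sections of an equivariant
sheaf on the set of pairs $(gJ^0,hJ^0)$, where $gG(0)\in Y$ and $h\in G(0)$. The stalks are
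$\lambda\otimes\bar\lambda$, twisted by a character of the stabilizer. This character and all modular
characters are trivial on unipotent subgroups. By Lemma~\ref{intertwining}(2), only orbits with
$h^{-1}g\in J$ can carry an invariant functional. There is one such orbit over each point of
$Y\cap\wG/G(0)$, and it is closed. Now use \S\ref{facts}(c) and the irreducibility of $\lambda|_{J^0}$.

(2) Let $v$ be fixed by a compact open subgroup containing $\exp\Lambda$, where $\Lambda$ is a small
lattice in $\fg_{\ge1}/\fg_{\ge r+1}$. If $v(h)\ne0$, then $\chi$ is trivial on
$\exp(\fj_+\cap\Ad(h)\Lambda)$. By Lemma~\ref{intertwining}(1), after changing $h$ in its coset $Jh$,
the element $\Ad(h)^{-1}\vp$ lies in the compact set $\Lambda^\perp$ modulo $\fg_{\ge0}$.

Such $h$ are bounded modulo $J$. To see this, suppose that $h\in H^k\cap G(0)$. The orbit of the
semisimple element $\vp_k$ under $(\fh^k_0)^\times$ is closed~\cite{Vi}. So, up to a bounded right factor,
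$h=h'e^X$ with $h'\in H^{k-1}$ and $X\in\fm^k_{\ge1}$. The components of $\Ad(h)^{-1}\vp$ in degrees
$1-k,\ldots,-1$ successively bound $X_1,\ldots,X_{k-1}$ and $\Ad(h')^{-1}\vp$. The rest of $X$ can be
moved to the left into $J$. Now descend on $k$.

Since $\lambda$ is admissible, so is $\pi$. It is unitary, so (1) for a point gives irreducibility.
\end{proof}

\section{The parameter}

\subsection{Definition}\label{definition}
Call a monic polynomial $f\in\bF[t]$ of degree $d$ \emph{good} if it is separable and $f(0)\ne0$. By a
germ we mean the germ at $t^d$ of a function on good polynomials. Let $df$ be the Haar measure on the
coefficients.

Put $\CA=\bigoplus_{j\ge0}\fg_j$, an order over $\bF[t]$. Let $\CQ$ be the variety of locally principal
right ideals $I\subset\CA$ whose local generators $A$ have determinant equal to a unit times a monic
polynomial $f$ of degree $d$. Equivalently, $\CQ$ classifies periodic chains of sublattices of
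codimension $d$ in the lattices $\bigoplus_{i\ge j}V_i$. It is smooth, because $I$ is a projective
module. The map $I\mapsto f$ is proper. Over good $f$ it is smooth, and the fibre $\CQ_f$ is
geometrically a product of $d$ copies of $\mathbb P^{N-1}$. The fibre $Y$ over $t^d$ is a projective
subvariety of $G/G(0)$.

The variety $Y$ meets $\wG/G(0)$ only if $d=mn$, and then only at $I_0=\varpi^m\CA$. Division with
remainder shows that
\[
 B_m=1+\fg_{-1}+\ldots+\fg_{-m}\longrightarrow\CQ,\qquad b\mapsto b\varpi^m\CA,
\]
is an open embedding. Here $\det b=t^{-d}f$. We write $b=1+b_1+\ldots+b_m$ with $b_j\in\fg_{-j}$.

The generators of $I$ at $t=0$, modulo $G(r+1)$, form a torsor over $\CQ$. So we may consider locally
constant densities $\Psi$ on $\CQ(\bF)$ with values in the associated $\pi$-bundle. They satisfy
$\Psi(I,Ah)=\pi(h)^{-1}\Psi(I,A)$ for $h\in G(0)$. If $f(0)\ne0$, then $1$ is a generator at $t=0$.
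Put $\Psi_0=\pi(\varpi^m)\Psi(I_0,\varpi^m)/db\in\pi$ if $d=mn$, and $\Psi_0=0$ if $n\nmid d$.

\begin{prop}\label{localization}
There is a germ $\beta_\pi$ with the following property. For every $\Psi$ defined near $Y(\bF)$ and all
good $f$ sufficiently close to $t^d$,
\[
 \int_{\CQ_f(\bF)}\frac{\Psi(I,1)}{df}=\beta_\pi(f)\,\Psi_0 .
\]
\end{prop}

For $n\nmid d$ we put $\beta_\pi=0$. Otherwise $\beta_\pi$ is clearly unique.

\begin{proof}
Denote the integral by $\int_f\Psi$. By properness, the germ of $(\int_f\Psi,v')$, $v'\in\pi$, depends
only on $\Psi|_Y$. Every element of $\CS(Y)$, with $\Omega$ the canonical bundle of $\CQ$, is such a
restriction. We obtain a sesquilinear form on $\CS(Y)\times\pi$ with values in the vector space of germs.

A polynomial $h\in\CA\cap G(0)$ acts on the part of $\CQ$ where $f$ is prime to $\det h$. It replaces $I$
by $hI$ near the roots of $f$. This action is defined near $Y$, preserves $f$, and satisfies
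$\int_fh\Psi=\pi(h)\int_f\Psi$. Such $h$ map onto every quotient $G(0)/G(j)$. So our form is
$G(0)$-invariant.

The form $(\Psi_0,v')$ is also invariant, since $G(0)$ preserves the measure on the tangent space
$\fg_{\ge-m}/\fg_{\ge0}$ at $I_0$. By Lemma~\ref{forms}(1) there is a germ $\beta_\pi$ such that
$(\int_f\Psi,v')=\beta_\pi(f)(\Psi_0,v')$ as germs, for all $\Psi$ and $v'$.

Finally, restrict $\Psi$ to the preimage of a small compact open neighbourhood of $t^d$. It is then
fixed by all $h\in\CA$ of degree $\le r$ which are close enough to $1$. So the vectors $\int_f\Psi$ are
fixed by one open subgroup. By admissibility, finitely many $v'$ suffice.
\end{proof}

Taking $\Psi(I,b\varpi^m)=1_C(b)\pi(\varpi^{-m})v\,db$ gives the following description.

\begin{thm}\label{germ}
Let $d=mn$, let $v\in\pi$, and let $C$ be a compact open neighbourhood of $1$ in $B_m$. For all good $f$
sufficiently close to $t^d$,
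\begin{equation}\label{beta}
 \int_{b\in C,\ \det b=t^{-d}f}\pi(b)v\,\frac{db}{df}=\beta_\pi(f)\,v.
\end{equation}
In particular, $\beta_{\pi\otimes\omega\circ\det}(f)=\omega(t^{-d}f)\beta_\pi(f)$. \hfill$\Box$
\end{thm}

\subsection{Local-global compatibility}\label{curves}
Let $X$ be a smooth projective geometrically connected curve over $\bF$, let $o\in X(\bF)$, and let $t$
be a rational function which is a coordinate at $o$. Divisors of degree $d$ near $d\cdot o$ correspond to
polynomials $f$ near $t^d$. We write $D=D_f$.

Consider the sheaf of orders on $X$ which equals $\CA$ near $o$ and is a matrix algebra elsewhere. Let
$\Bun$ be the stack of its locally free right modules $\CE$ of rank one. These are vector bundles of
rank $N$ with a flag of type $(n,\ldots,n)$ at $o$. Any level structure at other points may be added.
Let $\tBun$ classify $\CE$ together with a generator $\epsilon$ at $o$, modulo $G(r+1)$.

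An element $g\in\wG$ acts on $\tBun$: it replaces $\epsilon$ by $\epsilon g^{-1}$, and $\CE$ by the module
which this element generates at $o$. So $\wG$ acts on the Schwartz space $\CS(\tBun)$ of
half-densities, defined in~\cite[\S2]{BK2}. We identify half-densities on $\tBun$ with pullbacks from
$\Bun$ by means of Haar measure. An \emph{automorphic form of type $\pi$} is a $\wG$-equivariant linear
map $\Phi\colon\CS(\tBun)\to\pi$, that is, an equivariant $\pi$-valued distribution.

We need the Hecke operators in a form which makes sense as $D$ approaches $d\cdot o$. Consider the
stack of pairs $\CE'\subset\CE$ with determinant divisor $D$, where $D$ varies near $d\cdot o$. Let
$p_1$ and $p_2$ send a pair to $\CE$ and to $\CE'$. Both maps are smooth, with relative tangent spaces
$T_1=\Hom(\CE',\CE/\CE')$ and $T_2=\Ext^1(\CE/\CE',\CE)$. If $\epsilon$ and $\epsilon A$ generate $\CE$
and $\CE'$ near $D$, then $T_1=\CA/A\CA$ and $T_2=\CA A^{-1}/\CA$ locally. These spaces are in perfect
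duality under
\begin{equation}\label{serre}
 (x,y)\mapsto\Res_D\tr(yx\varpi^{1-e})\,dt .
\end{equation}

A change of generators replaces $A,x,y$ by $hAh'^{-1}$, $hxh'^{-1}$, $hyh^{-1}$. In~\eqref{serre} this
amounts to multiplying $x$ on the right by $u=h'^{-1}\varpi^{1-e}h\varpi^{e-1}$. The determinant of this
operator on $T_1$ is $\Nm_D(\det u)=\Nm_D(\det h/\det h')$: this is clear for good $f$, and follows in
general by continuity. So the determinant of~\eqref{serre}, divided by $\Nm_D(\det A/f)$, is independent
of the generators. It trivializes $\det T_1\otimes\det T_2$.

Let $\Omega$ now be the canonical bundle of $\Bun$. We have
$p_1^*\Omega\otimes\det T_1^*=p_2^*\Omega\otimes\det T_2^*$, and therefore
\begin{equation}\label{critical}
 |p_1^*\Omega|^{1/2}\simeq|p_2^*\Omega|^{1/2}\otimes|\det T_2^*| .
\end{equation}
For good $f$, define $H_D\phi=p_{2*}(p_1^*\phi/df)$, using the pairs with divisor $D_f$ and keeping
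$\epsilon$ unchanged. This is the Hecke operator of~\cite{EFK1,BK2} for the first fundamental coweight
at the points of $D$, in the normalization determined by $t$.

\begin{thm}\label{global}
Let $\Phi$ be an automorphic form of type $\pi$, and let $\phi\in\CS(\tBun)$. For all good $f$
sufficiently close to $t^d$,
\[
 \Phi(H_{D_f}\phi)=\beta_\pi(f)\,\Phi(\phi).
\]
In particular, if $\Phi\ne0$ and $\Phi\circ H_D=a(D)\Phi$, then the germ of $a$ at $d\cdot o$ is
$\beta_\pi$.
\end{thm}

\begin{proof}
We may assume that $\phi$ is the pushforward of a compactly supported section on a smooth chart
$Z\to\tBun$. After refining the chart, $\epsilon$ extends to a generator near $Z\times o$. We may also
assume that $Z$ is smooth over the stack of bundles with a level structure at $o$ of any prescribed
order.

For $I\in\CQ$ near $Y$, with a local generator $A$, consider the map
\[
 Z\to\tBun,\qquad(\CE,\epsilon)\mapsto(\epsilon I,\epsilon A),
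\]
where $\epsilon I$ is the modification of $\CE$ at $D$ given by $I$. For $I\in Y$ this map is
translation by $A^{-1}$ followed by forgetting part of the level structure. So it is smooth if the
prescribed order is large. By compactness it is smooth on the support of our section for all $I$ near
$Y(\bF)$.

Push the section forward along these maps, using~\eqref{critical}. We obtain
$\phi_{I,A}\in\CS(\tBun)$, which is a density in the variable $I$. It is locally constant in $(I,A)$,
since it is a pushforward along a smooth map to the product of $\tBun$ and the parameter space. So
$\Psi(I,A)=\Phi(\phi_{I,A})$ is a section as in Proposition~\ref{localization}. By Fubini's theorem,
$\Phi(H_{D_f}\phi)=\int_{\CQ_f(\bF)}\Psi(I,1)/df$.

It remains to find $\Psi_0$ when $d=mn$. At $I_0$ the endomorphism sheaves of $\CE$ and $\CE'$ coincide,
and $T_1=T_2=\fg_{\ge-m}/\fg_{\ge0}$. For $A=\varpi^m$, the pairing~\eqref{serre} is given by a
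permutation matrix in the basis of matrix units, and $\det A/f=\pm1$. Hence
$\phi_{I_0,\varpi^m}=(\varpi^{-m}\phi)\,db$, and $\Psi_0=\Phi(\phi)$.
\end{proof}

\section{Calculation of the parameter}

\subsection{The first nonzero degree}\label{first}
Let $d=n$, so that $b=1-y$ with $y\in\fg_{-1}$. Define $f_y$ by $\det(1-y)=t^{-n}f_y$. Its roots are the
eigenvalues of $ty^e$ on $V_0$.

Let $y\in\fh_{-1}$ with $f_y$ good, and let $P\in\bE[T]$ be the characteristic polynomial of
$sy\in\GL(l,\bE)$. Let $\theta_1,\ldots,\theta_n$ be the eigenvalues of $sy$ on the $\bF$-space $V_0$.
Each corresponds to an embedding of $\bE$; let $c_a$ be the image of $c$ under the embedding attached to
$\theta_a$. The roots of $f_y$ are $x_a=\theta_a^e/c_a$.

The operator $s\cdot\ad y$ on $\fg_0$ has eigenvalues $\theta_a-\zeta\theta_b$, where $\zeta^e=c_a/c_b$.
Those with equal embeddings and $\zeta=1$ belong to $\fh_0$. Put
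$D_k(y)=|\det(\ad y\colon\fm^k_0\to\fm^k_{-1})|$. Writing $\sim$ for equality up to a positive constant
depending only on $(\CL,\vp,l)$, we get
\begin{equation}\label{jacobian}
 \prod_kD_k(y)\sim\frac{|\operatorname{disc}f_y|\;|f_y(0)|^{(e-1)/e}}{|\Nm_{\bE/\bF}\operatorname{disc}P|},
 \qquad
 \Big|\frac{df_y}{dP}\Big|\sim|f_y(0)|^{\frac{e-1}{2e}}\prod_kD_k(y)^{1/2}.
\end{equation}
The second formula follows by using the $\theta_a$ as coordinates. In particular, $\ad y$ is invertible
on each $\fm^k$.

Put $\la U,U'\ra_k=\la\vp_k,[U,U']\ra$. We define
\[
 S(y)=\la\vp,\log(1-y^{-1})\ra,\qquad
 q_y(w)=\frac12\sum_{k\text{ odd}}\la w_k,[y^{-1},w_k]\ra_k\quad(w_k\in\fm^k_{(k-1)/2}).
\]
The quadratic form $q_y$ is nondegenerate, and $\Ad y-1$ is invertible on $W$. Put
\[
 \Delta(y)=\gamma(q_y)\frac{\Theta_\kappa(-y)}{|\Theta_\kappa(-y)|},\qquad
 \nu=\frac1{2N}\sum_k(k+1)\dim\fm^k_0-\frac{e-1}{2e}.
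\]
Finally, let $\beta_\rho(y)$ be the scalar $\int\rho(-y')\,dy'/dP$. The integral is over the
$y'\in\fh_{-1}$ with the same polynomial $P$. By \S\ref{facts}(b), it is zero unless $P$ is irreducible,
and then it is a positive multiple of $\Theta_\rho(-y)$.

\begin{lem}\label{transverse}
Let $\eta$ range over a compact subset of $\fh_{-1}$ on which $f_\eta$ is good. For
$X=(X_k)\in\bigoplus\fm^k_0$ near $0$, put $h_X=e^{X_1}\cdots e^{X_r}$. Every sufficiently small product
of balls $\fB$ around $0$ has the following property. Let $X\mapsto v_X\in\pi$ be locally constant on
$\fB$, and let $u\in\lambda$. Then for all small $\mu\in\bF^\times$, with $y=\mu\eta$,
\begin{multline*}
 \int_\fB\big(v_X(h_X(1-y)),u\big)\,dX\\
 \sim\Delta(y)\psi(S(y))\big((\rho(-y)\otimes1)v_0(1),u\big)
 \prod_k|f_y(0)|^{\frac{(k+1)\dim\fm^k_0}{2N}}D_k(y)^{-1/2}.
\end{multline*}
\end{lem}

\begin{proof}
Put $b=1-y$ and $g_k=b^{-1}e^{X_k}b$. Then $v_X(h_Xb)=\lambda(b)v_X(g_1\cdots g_r)$. We have
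$\lambda(b)=\psi(S(y))\lambda(-y)$, and $\lambda(-y)$ is a scalar multiple of $\lambda(-\eta)$. So it
suffices to integrate $(v_X(g_1\cdots g_r),u)$ for an arbitrary fixed $u$. We integrate over $X_r$, then
$X_{r-1}$, and so on.

Fix $k$, write $X$ for $X_k$, and put $k'=\lfloor k/2\rfloor$ and $g=g_1\cdots g_{k-1}$. The element $g$
lies in $H^{k-1}\cap G(0)$, and its degree zero part $g_0$ is bounded. All estimates below are uniform
for such $g$. By the definition of $\lambda$, for any $v\in\pi$,
\begin{equation}\label{rules}
\begin{aligned}
 v(ge^Y)&=\lambda\big(e^{\Ad(g_0)Y_{k/2}}\big)v(g)&&(Y\in\fm^k_{\ge k/2}),\\
 v(ge^Z)&=\psi(\la\vp,Z\ra)\,v(g)&&(Z\in\fh^{k-1}_{\ge k}).
\end{aligned}
\end{equation}
Here $Y_{k/2}=0$ if $k$ is odd.

\emph{Factorization.} Put $X'=\eta^{-1}X\eta$. There is a unique factorization, analytic in $X$,
\[
 (1-\eta)^{-1}e^X(1-\eta)=e^Ze^{Y^+}e^{Y^-}e^{X'},
\]
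where $Z\in\fh^{k-1}_{\ge1}$, $Y^+\in\fm^k_{\ge k/2}$ and $Y^-\in\bigoplus_{0<j<k/2}\fm^k_j$. Let $Y_j$ be
the degree $j$ component of $Y^++Y^-$. Expanding $(1-\eta)^{-1}=-\sum_{j\ge1}\eta^{-j}$ gives
\[
 Z=O(|X|^2),\qquad Y_j=\eta^{-j}(X'-X)+O(|X|^2).
\]
The linear map $X\mapsto X'-X$ is invertible on $\fm^k_0$. Replacing $\eta$ by $y$ multiplies all
components of degree $j$ by $\mu^{-j}$. We mark this rescaling by a tilde, so that
$g_k=e^{\tilde Z}e^{\tilde Y^+}e^{\tilde Y^-}e^{X'}$.

For $j>k$ the element $\vp_j$ is central in $\fh^k$. So $\la\vp_j,\cdot\ra$ is the differential of a
homomorphism $H^k\cap G(0)\to\bF$ which is trivial in degree zero. This homomorphism kills the left side
of the factorization and the last three factors. Hence $\la\vp_j,Z\ra=0$. Put $\Xi(X)=\la\vp_k,Z\ra$.
By~\eqref{rules},
\begin{equation}\label{integrand}
 v(gg_k)=\psi(\mu^{-k}\Xi(X))\,
 \big[\pi\big(e^{\tilde Z_{<k}}e^{\tilde Y_{k/2}}e^{\tilde Y^-}e^{X'}\big)v\big](g).
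\end{equation}

\emph{Support.} We claim that $(v(gg_k),u)\ne0$ implies $X=O(|\mu|^{k'})$. For $k=1$ there is nothing to
prove. The element $ge^{\tilde Z}e^{\tilde Y^+}$ lies in the closed subgroup $H^{k-1}J$. The map
$Y^-\mapsto H^{k-1}Je^{Y^-}$ is a closed embedding, and $v$ has compact support modulo $J$. So
$\tilde Y^-$ is bounded. For odd $k\ge3$ this bounds $\mu^{-k'}Y_{k'}$, which proves the claim because
$\fB$ is small.

Let $k$ be even. The vector $v'=\pi(e^{\tilde Y^-}e^{X'})v$ ranges over a finite set. By~\eqref{rules},
the vectors $v'(ge^{\tilde Z})$ are all fixed by $\lambda(\exp\Lambda)$ for one lattice
$\Lambda\subset\fm^k_{k/2}$. We may assume the same for $u$. By the Heisenberg relations, the pairing
of $\lambda(e^w)v'(ge^{\tilde Z})$ with $u$ vanishes unless $w$ lies in the dual lattice of $\Lambda$. By
\eqref{rules} again, $\tilde Y_{k/2}$ is bounded, and the claim follows.

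\emph{The quadratic term.} Let $Y^1_0=X'$ and $Y^1_j=\eta^{-j}(X'-X)$, and put $i=\lceil k/2\rceil-1$.
By the Campbell--Hausdorff formula, the quadratic part of $\Xi$ is
$\Xi_2=-\frac12\sum_{j=0}^i\la Y^1_{k-j},Y^1_j\ra_k$. We have
$\la\eta^{-1}U,U'\ra_k=\la U,U'\eta^{-1}\ra_k$, and the sum $\sum_{j=0}^iY^1_j\eta^{j-i}$ telescopes to
$\eta^{-i}X'$. Hence
\[
 \Xi_2(X)=-\tfrac12\la\eta^{i-k}(X'-X),\eta^{-i}X'\ra_k .
\]
In terms of $w=\eta^{-k'}X$ and $w'=\eta^{-1}w\eta$, this reads
\begin{equation}\label{hessian}
 \Xi_2=\tfrac12\la w,[\eta^{-1},w]\ra_k\quad(k\text{ odd}),\qquad
 \Xi_2=-\tfrac12\la w',w\ra_k\quad(k\text{ even}).
\end{equation}

\emph{Integration.} Put $X=\mu^{k'}\xi$, with $\xi$ in a fixed ball, and now put
$w=y^{-k'}X=\eta^{-k'}\xi$. The components $\tilde Z_j$ for $j<k$ and $\tilde Y_j$ for $j\le k'$ are
analytic in $(\xi,\mu)$, including $\mu=0$. So the vector in brackets in~\eqref{integrand} is locally
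constant in $\xi$ and independent of small $\mu$. This remains true when $v$ depends locally
constantly on $X$.

If $k$ is odd, the phase is $\mu^{-1}(\Xi_2(\xi)+\mu^{k'}O(|\xi|^3))$. For $k=1$ it has no critical point
other than $0$, because $\fB$ is small. For $k\ge3$ the cubic term can be put into the amplitude. By
\S\ref{osc} and~\eqref{hessian}, integration over $w$ sets $X_k=0$ and multiplies by the Gaussian
integral of the $k$-th summand of $q_y$.

If $k$ is even, then at $\mu=0$ the phase is $\Xi_2(\xi)$ and the bracket is $\pi(e^{w'-w})v$. So
integration over $w$ replaces $v$ by $\int\psi(-\frac12\la w',w\ra_k)\pi(e^{w'-w})v\,dw$. The integral is
over any sufficiently large ball. The new vector is independent of $\mu$, so we can continue with $k-1$.

At the end we evaluate at $g=1$. Since
$\psi(-\frac12\la w',w\ra_k)\lambda(e^{w'-w})=\lambda(e^{w'}e^{-w})$, the even $k$ and the factor
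$\lambda(-y)$ together give
\[
 \lambda(-y)\int_W\lambda(e^{w'}e^{-w})\,dw=\int_W\lambda(e^w)\lambda(-y)\lambda(e^{-w})\,dw
 =\rho(-y)\otimes\Theta_\kappa(-y).
\]

It remains to collect absolute values. Let $A_k$ be the absolute determinant of left multiplication by
$y$ on $\fm^k_0$. As a left module over $\operatorname{Mat}_l(\bE)$, this space is a sum of copies of
$V_0$, so $A_k\sim|f_y(0)|^{\dim\fm^k_0/N}$. We have $dX\sim A_k^{k'}dw$. For odd $k$ the Gaussian has
modulus $\sim A_kD_k^{-1/2}$. For even $k$ the contribution to $|\Theta_\kappa|$ is
$\sim(A_k/D_k)^{1/2}$. In both cases the product is $A_k^{(k+1)/2}D_k^{-1/2}$.
\end{proof}

\begin{thm}\label{explicit}
There is a constant $C_\vp>0$, depending only on $(\CL,\vp,l)$, with the following property. Let $f_0$
be good of degree $n$, and put $f(t)=\mu^Nf_0(t/\mu^e)$. For all small $\mu\in\bF^\times$,
\[
 \beta_\pi(f)=C_\vp\,|f(0)|^\nu\sum_y\Delta(y)\,\psi(S(y))\,\beta_\rho(y).
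\]
The sum is over the finitely many $\GL(l,\bE)$-conjugacy classes of $y\in\fh_{-1}$ with $f_y=f$.
\end{thm}

\begin{proof}
Choose $u\in\lambda$ of norm one, and a small compact open subgroup $C\subset\wG/G(r+1)$. Let $v$ be the
$C$-invariant vector supported on $JC$ with $v(1)=u$. Evaluate~\eqref{beta} at $1$ and pair with $u$.
This expresses $\beta_\pi(f)$ as the integral of $(v(1-y'),u)\,dy'/df$ over the $y'\in\fg_{-1}$ near $0$
with $f_{y'}=f$.

Matrix coefficients of $\rho$ have compact support modulo the centre of $M$, and
$f_{y'/\mu}=f_0$. So on the support of the integrand, $y'/\mu$ is close to a compact subset of $\fh_{-1}$.
This subset does not depend on $C$ or $\mu$, and the distance to it tends to zero as $C$ shrinks.

By~\eqref{jacobian}, the map $(X,\eta)\mapsto\Ad(h_X)\eta$ gives coordinates near the part of this subset
where $f_\eta=f_0$. Fix $\fB$ as in Lemma~\ref{transverse}, and then take $C$ so small that the support
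lies in the chart $X\in\fB$. With $y=\mu\eta$ and $y'=\Ad(h_X)y$, we have
\[
 dy'=\prod_kD_k(y)\,dX\,dy,\qquad v(1-y')=v_X(h_X(1-y)),\qquad v_X=\pi(h_X)^{-1}v.
\]
Apply Lemma~\ref{transverse}, and then integrate over $y$. The functions $\Delta$, $S$ and $D_k$ are
invariant under conjugation, so each class contributes $\beta_\rho(y)\,|dP/df|$ times the remaining
factors. By~\eqref{jacobian} the $D_k$ cancel, and the exponent of $|f(0)|$ is $\nu$.
\end{proof}

\begin{rem}
Let $l=1$. Then $\rho$ and $\chi$ define a character $\theta$ of $\CL^\times$, and
$\psi(S(y))\beta_\rho(y)$ is a positive multiple of $\theta(1-y)$. The sum runs over the lifts of the
divisor $f$ to the disc of $\CL$. So Theorem~\ref{explicit} has the shape of the formula for the trace of
Frobenius on an induced representation. The product $\Delta(y)\beta_\rho(y)$ depends only on $\lambda$.
In particular, it does not involve the choice of a metaplectic splitting made in~\cite{BK1,FK}.
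\end{rem}

\subsection{The parameter determines the representation}

\begin{thm}\label{injective}
Let $\pi$ and $\pi'$ be elliptic representations for the same $N$. If $\beta_\pi=\beta_{\pi'}$, then
$n=n'$, the two data are isomorphic for matching choices of $\kappa$, and $\pi\simeq\pi'$. In particular,
the Hecke eigenvalues near $o$ of an eigenform of elliptic type determine its type.
\end{thm}

\begin{proof}
Choose $e$-th roots $u_a$ of the roots $x_a$ of $f_0$, and let $\eta\in\fh_{-1}$ satisfy $f_\eta=f_0$. For
each $a$ define an embedding $\sigma_a\colon\CL\to\overline\bF(\!(t^{1/e})\!)$ as follows. On $\bE$ it is
the embedding attached to the eigenvalue $\theta_a$ of $s\eta$, and $\sigma_a(s)=(\theta_a/u_a)t^{1/e}$.
The tuple $(\sigma_a)$ determines the class of $\eta$, and
\[
 S(\mu\eta)=-e\sum_{k}\frac{\mu^{-k}}k\sum_{a=1}^n\sigma_a(\vp_k)\big|_{t^{1/e}=u_a}.
\]
There are finitely many tuples of embeddings. For two data with the same $n$, equality of two such
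polynomials in $\mu^{-1}$ is an algebraic condition on $(u_a)$. It holds identically only if
$\sigma_a(\vp_k)=\sigma'_a(\vp'_k)$ for all $a$ and $k$. So, for $f_0$ outside a hypersurface, two
polynomials agree only in that case. Call such $f_0$ generic. Since the $\vp_k$ generate $\CL$, distinct
classes $\eta$ for one datum then give distinct polynomials.

The other factors in Theorem~\ref{explicit} are invariant under multiplication of $\mu$ by an open
subgroup of $\bF^\times$. They are nonzero if $\beta_\rho(\eta)\ne0$, and this holds on a nonempty open
set of $\eta$. By the last paragraph of \S\ref{osc}, the term of such an $\eta$ with generic $f_\eta$
cannot cancel against other terms. So $\beta_\pi\ne0$ in degree $n$, while it vanishes in degrees
$1,\ldots,n-1$. Hence $n=n'$.

The same term must match a term of $\beta_{\pi'}$. Then $\sigma_1(\vp_k)=\sigma'_1(\vp'_k)$ for all $k$.
This gives a graded $\CK$-isomorphism $\CL\simeq\CL'$ taking $\vp$ to $\vp'$. Identify the two, and use
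the same $\kappa$. Comparing terms again gives $\beta_\rho(\eta)=\beta_{\rho'}(\eta)$ whenever $f_\eta$ is
generic. By \S\ref{facts}(b), the characters of $\rho$ and $\rho'$, divided by the formal degrees, agree
on the regular elliptic elements of $s^{-1}\GL(l,\bE)$. Orthogonality gives $\rho\simeq\rho'$ on
$\GL(l,\bE)$, and then $\rho(s)=\rho'(s)$. The last assertion follows from Theorem~\ref{global}.
\end{proof}

\section{$\Gamma$-function}

\subsection{Definition}\label{gamma def}
The spaces $\fX=\fg_{\ge-r}/\fg_{\ge1}$ and $\fY=\fg_{\ge0}/\fg_{\ge r+1}$ are dual under $\la\ ,\ \ra$.
Their elements with invertible leading term define elements of $\wG/G(r+1)$. For $x\in\fg_j$ put
$\|x\|=|t^{-jn}\det x|$. For $x$ in $\fX$ or $\fY$, put $|x|=\|x_{\rm lead}\|^{n(r+1)}$, where
$x_{\rm lead}$ is the component of degree $-r$ or $0$ respectively. This is the Jacobian of
multiplication by $x$. For $\phi\in\CS(\fX)$ and $v\in\pi$, put
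\[
 T(\phi)v=\lim_{\delta\to0}\int_{|x|>\delta}\phi(x)\pi(x)v\,|x|^{-1/2}dx .
\]

The limit stabilizes. The integrals are fixed by one open subgroup, so we may pair with a vector $v'$.
On the support of $(\pi(x)v,v')$, the leading term of $x$ is bounded modulo $\bF^\times$, by the
cuspidality of $\rho$. So there $x_{\rm lead}$ is small whenever $|x|$ is small. There is a compact
unipotent subgroup whose average kills $v$. For $r>0$ take a large lattice in $G(r)/G(r+1)$, which acts
through conjugates of $\vp_r\ne0$. For $r=0$ use the cuspidality of $\rho$. Where $x_{\rm lead}$ is small,
$\phi$ is right invariant under this subgroup. So that region contributes zero.

For $\phi\in\CS(\fY)$, put $\hat\phi(x)=\int\phi(g)\psi(\la x,g\ra)\,dg$. There is a scalar $\Gamma(\pi)$
such that
\begin{equation}\label{GJ}
 T(\hat\phi)v=\Gamma(\pi)\int\phi(g)\pi(g)^{-1}v\,|g|^{-1/2}dg
\end{equation}
for all $\phi$ supported on invertible elements. Indeed, $T(\hat\phi)$ and the integral on the right
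transform in the same way under left and right translations of $\phi$ by $G(0)$. So the claim follows
from Lemma~\ref{forms}(2) and Schur's lemma. Thus $\Gamma(\pi)$ is the value of the Gauss integral
$\int\pi(x)\psi(\la x,1\ra)|x|^{-1/2}dx$. The \emph{$\Gamma$-function} of $\pi$ is
$\omega\mapsto\Gamma(\pi\otimes\omega\circ\det)$.

\subsection{Laumon's formula}
For a local system $\mathcal V$ over $\mathbb F_q(\!(t)\!)$, the local Fourier transform has rank
$d=\operatorname{rk}\mathcal V+\operatorname{Swan}\mathcal V$, and its determinant gives the
$\varepsilon$-factor~\cite[3.5.1.1]{La}. On the level of trace functions, this determinant corresponds
to a sum over divisors of degree $d$, twisted by an additive character of the sum of the points. In our
case the rank is $N$ and the slope is $r/e$, so we take $d=n(r+e)$. Write
$f=t^d+f_1t^{d-1}+\cdots$.

\begin{thm}\label{laumon}
Let $d=n(r+e)$, and let $U$ be a sufficiently small compact open neighbourhood of $t^d$. For all large
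$z\in\bF$,
\[
 \Gamma(\pi)=\pi(zt)\,|z|^{Nd/2}\lim_{\delta\to0}
 \int_{f\in U,\ |f(0)|>\delta}\beta_\pi(f)\,|f(0)|^{-n(r+1)/2}\,\psi(zf_1)\,df .
\]
Here $\pi(zt)$ is the value of the central character.
\end{thm}

\begin{proof}
Put $m=r+e$. Fix $v\ne0$ and $C\subset B_m$, and take $U$ on which~\eqref{beta} holds. Let $C_U$ be the
compact open set of $b\in C$ with $f\in U$. We have $|f(0)|=\|b_m\|$. So the integral in the theorem,
multiplied by $v$, equals
\[
 \int_{b\in C_U,\ \|b_m\|>\delta}\pi(b)v\,\|b_m\|^{-n(r+1)/2}\psi(zf_1)\,db .
\]
Since $\log\det b=\tr\log b$, we have $f_1=\la t,b_e\ra+R(b_1,\ldots,b_{e-1})$, where
$R=\la t,\log b'\ra$ and $b'=1+b_1+\ldots+b_{e-1}$.

Put $x=zt(b_e+\ldots+b_m)\in\fX$. The terms of $b'$ do not affect the class of $b$ modulo $G(r+1)$, so
$\pi(b)=\pi(zt)^{-1}\pi(x)$. Fix $b'$, and let $\phi_0(b_e+\ldots+b_m)$ be the characteristic function of
the corresponding slice of $C_U$. Since $\dim\fX=nN(r+1)$ and $\|x_{-r}\|=|z|^N\|b_m\|$, the limit of the
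integral over $b_e,\ldots,b_m$ is
\[
 |z|^{-nN(r+1)/2}\,\pi(zt)^{-1}\,\psi(zR)\;T\big(\phi_0(x/zt)\,\psi(\la x,1\ra)\big)v .
\]
The argument of $T$ is the Fourier transform of a function on $\fY$ with integral $\phi_0(0)$. The
support of this function shrinks to $1$ as $z\to\infty$. By~\eqref{GJ}, the value of $T$ is
$\Gamma(\pi)\phi_0(0)v$ for large $z$. Only finitely many $\phi_0$ occur, so this is uniform in $b'$.

It remains to integrate $\psi(zR)$ over a compact open neighbourhood of $b'=1$. We have
$dR=\la t,b'^{-1}db'\ra$, which vanishes only at $b'=1$. The quadratic part of $R$ is
$-\frac12\sum\la t,b_ib_{e-i}\ra$. In matrix units it is a sum of hyperbolic planes $-xy$. By
\S\ref{osc}, the integral is $|z|^{-nN(e-1)/2}$. The two exponents of $|z|$ add up to $-Nd/2$.
\end{proof}

By Theorem~\ref{germ}, the same formula gives $\Gamma(\pi\otimes\omega\circ\det)$ for every $\omega$. One
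replaces $\beta_\pi(f)$ by $\omega(t^{-d}f)\beta_\pi(f)$, and uses the depth and the central character of
the twist.

\subsection{The case of $\PGL(2)$}
Let $N=2$ and let $p$ be odd. Let $\pi$ be one of the special representations considered in~\cite{FK}.
By its construction there, it is elliptic with trivial central character. Its restriction to the
mirabolic subgroup is realized on $\CS(\CO_\ell^\times)$ for some $\ell$, where
$\CO_\ell=\CO/t^{\ell+1}$. The matrix $\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$ acts by
translation. The matrix $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by
multiplication by $\psi_\ell(by)$, $y\in\CO_\ell^\times$, where $\psi_\ell$ is $\psi$ of the coefficient
of $t^\ell$.

In the unramified case $e=1$ and $r=\ell$, and we put $\tau=1$. In the ramified case $e=2$ and
$r=2\ell+1$, and we put $\tau=t$. Let $w=\left(\begin{smallmatrix}0&1\\-\tau&0\end{smallmatrix}\right)$.
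For a unitary character $\omega$ of $\CO_\ell^\times$, viewed as a generalized vector, the scalar
$\Gamma(\pi,\omega;\psi_\ell)$ of~\cite{FK} is defined by
$\pi(w)\omega=\Gamma(\pi,\omega;\psi_\ell)\omega^{-1}$. The formulas of~\cite{FK} show that it has modulus
one. Extend $\omega$ to $\CK^\times$ by $\omega(t)=1$.

\begin{prop}\label{compare}
$\Gamma(\pi,\omega;\psi_\ell)=\Gamma(\pi\otimes\omega\circ\det)$.
\end{prop}

\begin{proof}
The representation $\pi_1=\pi\otimes\omega\circ\det$ has depth $r$ and central character $\omega^2$.
Multiplication by $\omega$ realizes it on $\CS(\CO_\ell^\times)$, with the same action of the mirabolic
subgroup. Write
\[
 x=t^{-\ell}\begin{pmatrix}x_{11}&x_{12}/\tau\\x_{21}&x_{22}\end{pmatrix}\in\fX,\qquad
 g=\begin{pmatrix}g_{11}&g_{12}\\\tau g_{21}&g_{22}\end{pmatrix}\in\fY,
\]
with entries $x_{ij},g_{ij}\in\CO_\ell$. Then $\psi(\la x,g\ra)=\psi_\ell(\sum x_{ij}g_{ji})$.

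Take $\phi(g)=\delta(g_{11}-1)\delta'(g_{21})\phi_1(g_{12})\phi_2(g_{22})$. Here $\delta$ and $\delta'$
are the characteristic functions of small lattices, normalized to have mass one, with the second lattice
much smaller than the first. The function $\hat\phi_1$ is the characteristic function of a small
neighbourhood of $-1$, and $\phi_2\in\CS(\CO_\ell^\times)$ equals $1$ on the support of $v$. Apply
\eqref{GJ} to $\pi_1$ and $v$, and evaluate at $1\in\CO_\ell^\times$. Let $d^\times y$ be the self-dual
additive measure on $\CO_\ell$ divided by $|y(0)|^{\ell+1}$. Since
\[
 \begin{pmatrix}1&b\\0&y\end{pmatrix}^{-1}=y^{-1}n(-b)\begin{pmatrix}y&0\\0&1\end{pmatrix},
\]
the right side becomes $\Gamma(\pi_1)\int v\,\omega^{-2}d^\times y$.

On the left side write
$t^\ell x=n(u)\left(\begin{smallmatrix}0&y/\tau\\x_{21}&x_{22}\end{smallmatrix}\right)$. The variables $u$
and $y$ range over large lattices. The dependence on $u$ is through $\psi_\ell(u(1+x_{21}))$, so
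integration over $u$ and $x_{21}$ sets $x_{21}=-1$. Next,
\[
 \begin{pmatrix}0&y/\tau\\-1&x_{22}\end{pmatrix}
 =\tau^{-1}\begin{pmatrix}y&0\\0&1\end{pmatrix}w\,n(-x_{22}),\qquad
 \int\hat\phi_2(x_{22})\,\pi_1(n(-x_{22}))v\,dx_{22}=\phi_2v=v.
\]
So the left side is $\int\pi_1(w)v\,d^\times y$.

Putting $v=\omega v_0$, we get $(\pi(w)v_0,\omega^{-1})=\Gamma(\pi_1)(v_0,\omega)$ for all $v_0\in\pi$. On
the other hand,
\[
 (v_0,\omega)=(\pi(w)v_0,\pi(w)\omega)
 =\overline{\Gamma(\pi,\omega;\psi_\ell)}\,(\pi(w)v_0,\omega^{-1}).
\]
Since $|\Gamma(\pi,\omega;\psi_\ell)|=1$, the proposition follows.
\end{proof}

\begin{rem}
By~\cite{BK1}, these $\pi$ are all the special representations of the two maximal bounded subgroups of
$\PGL(2,\CK)$, and they induce to pairwise nonisomorphic irreducible representations of $\PGL(2,\CK)$. So
$\beta_\pi$ is a complete invariant of these representations of $\PGL(2,\CK)$. By
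Theorems~\ref{global} and~\ref{laumon}, the $\Gamma$-functions of~\cite{FK} can be read off from the Hecke
eigenvalues of any eigenform of type $\pi$.
\end{rem}

\end{document}
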